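\documentclass[11pt,leqno,oneside]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\NSS}{\mathrm{NSS}}

\title{Generalized torsion, unique products and diffuseness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct closed hyperbolic $3$-manifolds whose fundamental groups are generalized torsion-free and have unique products, but are not diffuse, and in particular not left-orderable. This strengthens two theorems of Cai and Clay, and shows that a group with unique products need not be diffuse. Along the way, we extend the Cai--Clay criterion from amalgams to graphs of groups and prove a combination theorem for unique products.
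\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A group $G$ is \textbf{left-orderable} if some total order on $G$ is preserved by all left translations, and \textbf{bi-orderable} if some total order is preserved by translations on both sides. It is \textbf{generalized torsion-free}, or GTF, if no nonempty product of conjugates of a nontrivial element equals the identity; an element violating this is a \textbf{generalized torsion element}. The group has \textbf{unique products} if for all finite nonempty $X,Y\subseteq G$, some element of $XY$ has exactly one expression $xy$ with $x\in X$ and $y\in Y$. It is \textbf{diffuse} if every finite nonempty $X\subseteq G$ contains an $x$ such that $\{gx,g^{-1}x\}\not\subseteq X$ for all $g\ne1$.

Bi-orderable groups are GTF, and by \cite{Bow00} we have
\[
\text{bi-orderable}\Longrightarrow\text{left-orderable}\Longrightarrow\text{diffuse}\Longrightarrow\text{unique products}.
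\]
Diffuseness is itself a weak form of orderability, being equivalent to the existence of a locally invariant order \cite{LW14}. Cai and Clay found a sufficient condition for an amalgam to be GTF \cite[Theorem 4.6]{CC}. With it they produced a closed toroidal $3$-manifold whose group is GTF and not bi-orderable \cite[Theorem 1.1]{CC}, and an amalgam of free groups which is GTF and not left-orderable \cite[Theorem 1.3]{CC}. Our main result strengthens both statements.

\begin{theorem}\label{T:main}
There are infinitely many closed orientable hyperbolic $3$-manifolds whose fundamental groups are GTF, have unique products, and are not diffuse.
\end{theorem}

The theorem bears on three lines of earlier work.

First, Motegi and Teragaito conjectured that GTF $3$-manifold groups are bi-orderable \cite{MT17}. Generalized torsion has been found in well-known non-left-orderable examples, including the Fibonacci groups \cite{MT17} and the group of the Weeks manifold \cite{Ter}, and it has been connected with obstructions to left-ordering the groups of Dehn fillings \cite{CLS}. After disproving the conjecture, Cai and Clay asked whether it survives for groups that do not split over $\Z^2$ \cite[Question 1.4]{CC}. By Theorem \ref{T:main} it does not, even with ``diffuse'' in place of ``bi-orderable''.

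Second, Kionke and Raimbault ask whether a group with unique products can fail to be diffuse \cite{KR16}. Dunfield's appendix to their paper separates diffuseness from left-orderability, but we know of no earlier example separating it from unique products. Theorem \ref{T:main} gives such examples. The new tool here is Theorem \ref{T:star}, which establishes unique products for a star of groups from hypotheses involving only two leaves at a time.

Third, we extend the criterion of \cite[Theorem 4.6]{CC} to all graphs of groups, with a short proof; see Theorem \ref{T:tree}. For isolated abelian edge groups we obtain a necessary and sufficient condition; see Corollary \ref{C:abelian}. Elements fixing no vertex are treated exactly as in \cite{CC}, by means of \cite{CH,IMT19}.

Our manifolds are double branched covers of links made of sixty rational tangles, arranged on an icosahedron in an alternating pattern. They are not diffuse by a version of the maximum principle used for alternating links in \cite{BGW13}. We exclude generalized torsion by cutting along edges of the icosahedron, and we obtain unique products by cutting along the dual dodecahedron. We do not know whether the last implication displayed above is the right place to stop.

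\begin{question}
Does every GTF group have unique products?
\end{question}

\subsection{Organization of the manuscript}
Section \ref{S:prep} collects facts about tree products, relatively convex subgroups and Cohen--Lyndon subgroups. Sections \ref{S:GTF} and \ref{S:UP} contain the two combination theorems, and can be read in either order. In Section \ref{S:mfd} we build the manifolds and prove Theorem \ref{T:main}.

\section{Notation and preparatory results}\label{S:prep}

We write $g^h=h^{-1}gh$, and $\NSS_G(S)$ for the set of nonempty products of conjugates of elements of $S$. Subsemigroups may be empty. Actions on trees are without inversions, and our reference for them is \cite{Ser80}. The following is a standard consequence of the normal form theorem.

\begin{lemma}\label{L:sub}
Let $G$ be a tree product with vertex groups $G_v$ and edge groups $G_e$. Suppose that subgroups $H_v\le G_v$ satisfy $H_v\cap G_e=H_w\cap G_e$ for each edge $e=vw$. Then the subgroup $H$ they generate is their tree product along these intersections, and $H\cap G_v=H_v$.
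\end{lemma}

\subsection{Relatively convex subgroups}
A subgroup $C\le G$ is \textbf{relatively convex} if $G/C$ has a $G$-invariant total order.

\begin{lemma}\label{L:convex}
\begin{enumerate}[(1)]
\item Relative convexity is transitive. It is preserved by taking preimages under homomorphisms, and in particular by intersecting with a subgroup.
\item In a bi-orderable group, retracts and centralizers of elements are relatively convex.
\end{enumerate}
\end{lemma}
\begin{proof}
For $C\le D\le G$, order $G/C$ lexicographically, using $G/D$ first and then the translates of $D/C$. For $\phi\colon G'\to G$, the set $G'/\phi^{-1}(C)$ embeds equivariantly in $G/C$. This proves (1).

If $G=N\rtimes C$, then $G/C$ is identified with $N$, on which $N$ acts by translation and $C$ by conjugation. The coset space of a centralizer is a conjugacy class. Restricting a bi-ordering to these sets proves (2).
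\end{proof}

\subsection{Cohen--Lyndon subgroups}
The next notion originates in \cite{CL63}; our terminology follows \cite{Sun,CIOS}.

\begin{definition}
A subgroup $C\le A$ is \textbf{Cohen--Lyndon} if there is a transversal $U$ of its normal closure $\ncl C$ in $A$ such that $\ncl C$ is the free product of the subgroups $C^u$, $u\in U$. We call $A/\ncl C$ its \textbf{quotient}.
\end{definition}

After conjugating the decomposition, we may assume $1\in U$.

\begin{lemma}\label{L:CL}
Let $C$ be Cohen--Lyndon in $A$, with quotient $Q$.
\begin{enumerate}[(1)]
\item For any group $B$, the subgroup $C*B$ is Cohen--Lyndon in $A*B$, with quotient $Q$.
\item If $E$ is a common subgroup of $A$ and $B$ which injects into $Q$, then $C$ is Cohen--Lyndon in $A*_EB$, with quotient $Q*_EB$.
\item If $N$ is normal in $C$, then $C/N$ embeds in $A/\ncl N$ as a Cohen--Lyndon subgroup, with quotient $Q$.
\end{enumerate}
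\end{lemma}
\begin{proof}
Let $K=\ncl C\le A$.

(1) The kernel of $A*B\to A$ is the free product of the $B^a$ for $a\in A$, and $K$ permutes these factors freely. So the kernel of $A*B\to Q$ is $K*(\ast_{u\in U}B^u)=\ast_{u\in U}(C*B)^u$.

(2) The kernel of $A*_EB\to Q*_EB$ acts on the Bass--Serre tree with trivial edge stabilizers, and the quotient graph is the Bass--Serre tree of $Q*_EB$. Lifting this tree expresses the kernel as a free product of conjugates $K^w$, where the images of the elements $w$ represent the right cosets of $Q$. The products $uw$ form the required transversal.

(3) The normal closure of $N$ in $A$ is the normal closure in $K$ of the subgroups $N^u$. Hence $K/\ncl N=\ast_{u\in U}(C/N)^u$.
\end{proof}

\section{Generalized torsion in graphs of groups}\label{S:GTF}

Following \cite{CH}, a subgroup $C\le A$ is \textbf{relatively torsion-free}, or RTF, if $ac_1\cdots ac_k\ne1$ whenever $a\in A\setminus C$, $c_i\in C$ and $k\geq1$.

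Let $G$ act on a tree. A \textbf{coherent family} assigns to each vertex $v$ a subsemigroup $P_v\subseteq G_v\setminus\{1\}$, so that $P_{gv}=gP_vg^{-1}$ for all $g\in G$, and $P_v\cap G_e=P_w\cap G_e$ for every edge $e=vw$.

\begin{theorem}\label{T:tree}
Let $G$ act on a tree.
\begin{enumerate}[(1)]
\item An element $g\in G_v\setminus\{1\}$ is not generalized torsion if and only if $g\in P_v$ for some coherent family.
\item If each edge stabilizer is RTF in the stabilizers of its endpoints, then every generalized torsion element fixes a vertex.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $g$ is not generalized torsion, take $P_w=\NSS_G(\{g\})\cap G_w$.

Conversely, suppose $g\in P_v$ and a product of $n\ge1$ conjugates of $g$ is trivial. Realize the action by a graph of spaces. The relation gives a map into this space from a disc with $n$ holes. It sends the outer boundary to a point of a vertex space, and each inner boundary to a loop representing $g$ in its vertex space. Make the map transverse to the edge spaces, whose preimage is then a finite union of disjoint interior circles. Orient all circles, including those of the boundary, counterclockwise.

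Each complementary region maps into a neighbourhood of a vertex space. In the corresponding vertex group, its outer boundary is a product of conjugates of its inner boundaries. Work outwards from the innermost circles. By induction, a circle surrounding no hole represents $1$, and a circle surrounding some hole represents an element of the relevant $P_w$. Coherence carries this statement from one side of a circle to the other. At the outer boundary we obtain $1\in P_w$, a contradiction.

(2) Under this hypothesis, an element fixing no vertex has stable commutator length at least $\frac12$ by \cite[Theorem A]{CH}. A generalized torsion element has stable commutator length less than $\frac12$ by \cite[Theorem 2.4]{IMT19}.
\end{proof}

The first corollary is not needed later. Recall that $C\le A$ is \textbf{isolated} if $a^k\in C$ with $k\ge1$ implies $a\in C$.

\begin{corollary}\label{C:abelian}
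Suppose each edge stabilizer is abelian and isolated in the stabilizers of its endpoints. Then $G$ is GTF if and only if, for each vertex $v$, every nontrivial element of $G_v$ lies in $P_v$ for some coherent family.
\end{corollary}
\begin{proof}
The condition forces each $G_v$ to be GTF. So it suffices to show that an isolated abelian subgroup $C$ of a GTF group is RTF. Suppose $ac_1\cdots ac_k=1$, take $c\in C$, and write $a^c=a\delta$. Conjugating by $c$ gives $a\delta c_1\cdots a\delta c_k=1$, so a product of $k$ conjugates of $\delta$ is trivial, and $\delta=1$. Thus $a$ centralizes $C$, whence $a^k\in C$ and $a\in C$.
\end{proof}

\begin{corollary}\label{C:CL}
Let $A$ and $B$ be GTF groups, and let $C$ be Cohen--Lyndon in each of them, with torsion-free quotients. Then $A*_CB$ is GTF. If neither factor contains $\Z^2$, then neither does $A*_CB$.
\end{corollary}
\begin{proof}
Write $K=\ncl C=\ast_{u\in U}C^u=C*C'$ in $A$. We establish three properties of $C\le A$, which hold equally in $B$.

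First, $C$ is RTF. Suppose $ac_1\cdots ac_k=1$ with $a\notin C$. Then $a\in K$, since $A/K$ is torsion-free. Changing $a$ within $CaC$, we may assume that its normal form in $C*C'$ begins and ends in $C'$. As $K$ is torsion-free, the same holds for all positive powers of $a$. Deleting the trivial $c_i$ and collecting powers of $a$ leaves a nonempty reduced word, a contradiction.

Second, $\NSS_A(P)\cap C=P$ for each normal subsemigroup $P$ of $C$ with $1\notin P$. Indeed, let $x=p_1^{a_1}\cdots p_n^{a_n}\in C$ with $p_i\in P$, and write $a_i=u_ik_i$ with $u_i\in U$, $k_i\in K$. If $u$ occurs among the $u_i$, the retraction $K\to C^u$ sends $x$ into $P^u$, so not to $1$. Therefore only $u=1$ occurs, and $x\in P$.

Third, $C$ is malnormal. For $u\in U$ and $k\in K$, the intersection $C\cap(C^u)^k$ is trivial unless $u=1$ and $k\in C$.

Now let $g\in A\setminus\{1\}$ and $P_A=\NSS_A(\{g\})$. By the second property, $P_B=\NSS_B(P_A\cap C)$ meets $C$ in $P_A\cap C$. So $P_A$ and $P_B$ define a coherent family. Elements of $B$ are treated in the same way, and Theorem \ref{T:tree} shows that $A*_CB$ is GTF.

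By malnormality, no nontrivial element fixes two edges of the Bass--Serre tree. A copy of $\Z^2$ fixing no vertex would preserve a line and act on it with nontrivial kernel. So every copy of $\Z^2$ is conjugate into a factor.
\end{proof}

\section{Unique products in stars of groups}\label{S:UP}

The idea of finding unique products by maximizing a distance goes back to Delzant \cite{Del97}; see also \cite{Bow00}. In a tree, it reduces the problem to the stabilizer of a single point. We will then vary the metric until this stabilizer is one we can handle.

A finite nonempty subset $S$ of a metric tree has a \textbf{centre}, the unique point $c$ minimizing $\max_{s\in S}d(s,c)$. If $r$ is the minimum, then
\begin{equation}\label{E:centre}
\max_{s\in S}d(s,p)=r+d(c,p)\quad\text{for every point }p.
\end{equation}

\begin{lemma}\label{L:centre}
Let $G$ act isometrically on a metric simplicial tree with at least one edge, and suppose the edge stabilizers have unique products. Let $X,Y\subseteq G$ be finite and nonempty, let $o$ be a vertex, and let $c$ be the centre of $X^{-1}o$. Suppose that either $c$ is interior to an edge, or $c$ is a vertex and $G_e$ is relatively convex in $G_c$ for all edges $e$ at $c$. Then $XY$ contains a uniquely represented element.
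\end{lemma}
\begin{proof}
Call $(x,y)\in X\times Y$ \emph{extremal} if it maximizes $d(x^{-1}o,yo)=d(o,xyo)$. Let $r'=\max_{y\in Y}d(c,yo)$. By \eqref{E:centre}, the pair $(x,y)$ is extremal exactly when
\[
d(x^{-1}o,c)=r,\qquad d(c,yo)=r',\qquad c\in[x^{-1}o,yo].
\]
Suppose $(x,y)$ is extremal and $xy=x'y'$. Then $(x',y')$ is extremal too. The element $x'^{-1}x=y'y^{-1}$ carries $[x^{-1}o,yo]$ to $[x'^{-1}o,y'o]$, and so fixes $c$.

Choose an extremal pair $(x_0,y_0)$ and put
\[
X_1=\{g\in G_c\mid x_0g\in X\},\qquad Y_1=\{h\in G_c\mid hy_0\in Y\}.
\]
By the previous paragraph, it suffices to find a uniquely represented $gh\in X_1Y_1$ for which $(x_0g,hy_0)$ is extremal. If $c$ is interior to an edge, all these pairs are extremal and $G_c$ has unique products, so we are done.

Let $c$ be a vertex. If $r,r'>0$, let $e\ne e'$ be the edges at $c$ leading to $x_0^{-1}o$ and $y_0o$. Then $(x_0g,hy_0)$ is extremal if and only if $ghe'\ne e$. The orbit $G_ce'$ has an invariant total order. Since $e'\in X_1Y_1e'$, we may reverse the order if necessary so that $m=\max X_1Y_1e'$ differs from $e$. If instead $rr'=0$, all the pairs are extremal, and we define $m$ using any edge $e'$ at $c$.

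Let $n=\max Y_1e'$. For $g\in X_1$ and $h\in Y_1$, we have $ghe'=m$ if and only if $gn=m$ and $he'=n$. The elements $g$ satisfying the first equation lie in a left coset of $G_n$, and the elements $h$ satisfying the second lie in a right coset. As $G_n$ has unique products, some such $gh$ is uniquely represented in $X_1Y_1$.
\end{proof}

\begin{theorem}\label{T:star}
Let $G$ be the tree product obtained from a group $K$ by amalgamating groups $H_i$ along subgroups $C_i\le K$, where $i\in I$ and $|I|\ge2$. Suppose that every $C_i$ has unique products, and that $C_j$ is relatively convex in $K*_{C_i}H_i$ whenever $i\ne j$. Then $G$ has unique products.
\end{theorem}
\begin{proof}
Suppose $X,Y$ are finite nonempty sets with no uniquely represented product, and fix a vertex $o$ of the Bass--Serre tree. Call the cosets of $C_i$ edges of type $i$, and the cosets of $H_i$ outer vertices of type $i$. Each $C_j$ is relatively convex in $K$ by Lemma \ref{L:convex}(1). So by Lemma \ref{L:centre}, whatever positive lengths we assign to the types of edges, the centre of $X^{-1}o$ is an outer vertex.

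Let $c$ be the centre when all lengths are $1$, and let $i$ be its type. For $t\in[0,1]$, let $d_t$ give length $t$ to edges of type $i$ and length $1$ to the others. The function $f_t(p)=\max_{x\in X}d_t(x^{-1}o,p)$ is continuous in $(t,p)$. For $t>0$ it has a unique minimizer, which lies in the compact subtree spanned by $X^{-1}o$ and therefore depends continuously on $t$. This minimizer is always a vertex, so it is always $c$. By continuity, $c$ also minimizes $f_0$.

Thus the image of $c$ is the centre of $X^{-1}o$ in the tree obtained by collapsing all edges of type $i$. Up to conjugacy, its stabilizer there is $K*_{C_i}H_i$, and the stabilizers of the incident edges are the conjugates in that group of the $C_j$ with $j\ne i$. Lemma \ref{L:centre} now yields a uniquely represented product, a contradiction.
\end{proof}

\section{A non-diffuse 3-manifold group which is GTF and has unique products}\label{S:mfd}

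\subsection{The construction}
Let $T$ be the icosahedral triangulation of the unit sphere $S^2$. Its graph is $5$-connected, and each of its $3$-cycles bounds a triangle. Join the barycentre of each triangle to the midpoints of its edges by three \textbf{spokes}. This divides $S^2$ into sixty \textbf{squares}, each bounded by two spokes and two half-edges of $T$. We refer to spokes and half-edges together as \textbf{segments}. Colour midpoints of edges white, and vertices of $T$ and barycentres black. The five squares at a vertex $v$ of $T$ form the \textbf{cell} $v^*$, whose boundary consists of ten spokes.

Fix an odd integer $q\ge3$. To each square $s$ assign an infinite dihedral group $D_s$, with translation subgroup $\gp{z_s}$ and reflections $r_k$ $(k\in\Z)$ satisfying $r_kr_l=z_s^{k-l}$. List the sides of $s$ counterclockwise, starting at its vertex of $T$, and identify them with reflections as follows:
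\begin{equation}\label{E:sides}
\varepsilon_1=r_q,\qquad\varepsilon_2=r_0,\qquad\varepsilon_3=r_2,\qquad\varepsilon_4=r_{q+2}.
\end{equation}
The sides generate $D_s$. The product of two adjacent sides is $z_s^{\pm2}$ at a black corner and $z_s^{\pm q}$ at a white one. Since neither of $2,q$ divides the other, any listing $a,b,c,d$ of the sides in cyclic order, in either direction, satisfies
\begin{equation}\label{E:square}
abcd=1,\qquad\gp{a,b}\cong\Z/2*\Z/2,\qquad\gp{a,b}\cap\gp{c,d}=\gp{ab}.
\end{equation}

For a union $X$ of squares, let $O(X)$ be the quotient of $\ast_{s\subseteq X}D_s$ which identifies the two copies of each shared side. For a path $\beta$ of segments, let $O(\beta)$ be the free product of groups of order two generated by its segments. For a cycle $\gamma$, define $O(\gamma)$ in the same way, with the extra relation that the product of the segments in cyclic order is trivial. A superscript $+$ denotes the subgroup of words of even length in the segments. If every edge group of a tree product of such groups contains an odd element, then its even subgroup is the tree product of the even subgroups. We use this without further comment. Set
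\[
G_q=O(S^2)^+.
\]

These groups have the following meaning. The cone from the origin over a square $s$, together with $\infty$, is a ball in $S^3=\mathbb R^3\cup\{\infty\}$. Mark the midpoints of the four sides as cone points of order two on its boundary. The resulting $2$-orbifold has group $O(\partial s)$, generated by meridians based at the origin. Its double cover is a torus, whose group has basis $\varepsilon_4\varepsilon_1,\varepsilon_1\varepsilon_2$. Insert in the ball the rational tangle whose double branched cover kills the primitive element $(\varepsilon_4\varepsilon_1)^q(\varepsilon_1\varepsilon_2)^{-2}$. The ball then has orbifold group $D_s$.

The sixty tangles form a link, and we let $M_q$ be its double branched cover. Van Kampen's theorem gives $\pi_1(M_q)=G_q$. Likewise, if $X$ is a disc, the part of $M_q$ lying over the cone on $X$ is a compact orientable $3$-manifold $M(X)$ with connected boundary. There is a natural map $O(\partial X)\to O(X)$, whose restriction to even subgroups is $\pi_1(\partial M(X))\to\pi_1(M(X))$.

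\begin{proposition}\label{P:diffuse}
The group $G_q$ is not diffuse.
\end{proposition}
\begin{proof}
Let $R\subseteq O(S^2)$ consist of the reflections $r_0,\dots,r_{q+2}$ of all the squares. Each segment is traversed from black to white by the counterclockwise boundary of one of its two squares. By \eqref{E:sides}, it equals $r_q$ or $r_2$ in that square. So every $x\in R$ equals $r_k$ in some $D_s$ with $0<k<q+2$, and then $z_s^{\pm1}x\in R$. We have $z_s\ne1$ by Lemmas \ref{L:black} and \ref{L:inject} below. For any segment $\varepsilon$, the finite set $R\varepsilon\subseteq G_q$ therefore violates the definition of diffuseness.
\end{proof}

We now deduce the main theorem, assuming the results of the remaining subsections.

\begin{proof}[Proof of Theorem \ref{T:main}]
The group $G_q$ is not diffuse by Proposition \ref{P:diffuse}, is GTF by Proposition \ref{P:GTF}, and has unique products by Proposition \ref{P:UP}. By Lemma \ref{L:inject} and Proposition \ref{P:GTF}, it is infinite, noncyclic and freely indecomposable, and it contains no $\Z^2$. Hence $M_q$ is hyperbolic by geometrization; see \cite{AFW15}.

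An irreducible orientable $3$-manifold with positive first Betti number has left-orderable group \cite[Theorem 1.1]{BRW05}, so $H_1(M_q)$ is finite. Assign to each white vertex a reflection in the dihedral group of order $2q$, and send each segment to the reflection at its white end. Since $q$ is odd, \eqref{E:sides} shows that this defines a homomorphism on $O(S^2)$. A suitable assignment maps $G_q$ onto $\Z/q$. Thus $|H_1(M_q)|\ge q$, and infinitely many of the $M_q$ are distinct.
\end{proof}

\subsection{Injectivity of cycles of spokes}

\begin{lemma}\label{L:black}
Let $X$ be the union of the $d\in\{3,5\}$ squares at a black vertex. Then
\[
O(X)^+=\gp{z_1,\dots,z_d\mid z_1^2\cdots z_d^2},
\]
where the $z_i$ generate the translation subgroups of these squares. This group is bi-orderable, and its nontrivial elements have cyclic centralizers. Moreover, $O(\partial X)$ embeds in $O(X)$ with index two.
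\end{lemma}
\begin{proof}
Let $\sigma_1,\dots,\sigma_d$ be the segments at the black vertex, in cyclic order. Then $O(X)$ is the tree product of $P=\ast_i\gp{\sigma_i}$ with the dihedral groups $D_i$ of the squares, along $\gp{\sigma_{i-1},\sigma_i}$. The group $P^+$ is generated by the elements $w_i=\sigma_{i-1}\sigma_i$, with the single relation $w_1\cdots w_d=1$, and we can choose $z_i$ so that $w_i=z_i^2$. This gives the presentation. It is that of a closed nonorientable hyperbolic surface, whose group is bi-orderable by \cite{RW01}.

Let $\rho_i,\rho_i'$ be the other two sides of the $i$th square. Then $O(\partial X)$ is the tree product of $P^+$ with the groups $\gp{\rho_i,\rho_i'}$ along $\gp{w_i}$. It embeds by \eqref{E:square} and Lemma \ref{L:sub}. Its image is the kernel of the map $O(X)\to\Z/2$ which kills all $\rho_i,\rho_i'$ and no $\sigma_i$.
\end{proof}

Call a nontrivial group \textbf{indecomposable} if it fixes a vertex whenever it acts on a tree with trivial edge stabilizers. The fixed vertex is then unique. Consequently, an amalgam of two indecomposable groups over a nontrivial subgroup is indecomposable.

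\begin{lemma}\label{L:inject}
Let $X$ be a disc which is a union of cells. Then the maps $O(\partial X)\to O(X)\to O(S^2)$ are injective. If $\beta\subseteq\partial X$ is a path which contains at least two segments and omits at least two, then $O(\beta)$ embeds in $O(S^2)$. Finally, $G_q$ is indecomposable.
\end{lemma}
\begin{proof}
For such a path $\beta$ with complement $\beta'$, the group $O(\partial X)$ is an amalgam of $O(\beta)$ and $O(\beta')$ over $\Z$. So $O(\beta)$ embeds in $O(\partial X)$.

We prove by induction on the number of cells that $O(X)^+$ is indecomposable and that $O(\partial X)$ embeds in $O(X)$. For one cell, use Lemma \ref{L:black}. Otherwise, since the graph of spokes is $2$-connected, a path $\beta$ of spokes cuts $X$ into smaller discs $X_1,X_2$. It joins two barycentres, so it contains and omits at least two segments of each $\partial X_i$. By induction, $O(X)=O(X_1)*_{O(\beta)}O(X_2)$, and $O(X)^+$ is indecomposable.

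A compressing disc for $\partial M(X)$ would exhibit $O(X)^+$ as $A*\Z$, or as the free product of the groups of two manifolds with boundaries of positive genus. Both of the latter groups would be nontrivial. Hence there is no such disc, and the loop theorem completes the induction.

If $X'$ is the complementary disc, we conclude that $O(S^2)=O(X)*_{O(\partial X)}O(X')$. The remaining claims follow.
\end{proof}

\subsection{Chains of squares}
A \textbf{chain} consists of distinct squares $s_1,\dots,s_r$ and distinct segments $\sigma_0,\dots,\sigma_r$, such that $\sigma_{i-1}$ and $\sigma_i$ are sides of $s_i$, and $\sigma_1,\dots,\sigma_{r-1}$ are the only sides shared by two of the squares.

If $\sigma_{i-1}$ and $\sigma_i$ are opposite, we call $s_i$ \textbf{straight}, and we designate one of its other sides as \textbf{outer} and one as \textbf{inner}. Otherwise $s_i$ is \textbf{bent}, and both of its other sides are inner. We require at least one square to be straight.

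\begin{lemma}\label{L:chain}
Given a chain, let $A=O(s_1\cup\dots\cup s_r)$. Let $\Lambda$ and $H$ be the free products of the groups of order two generated by the outer sides and by the inner sides, respectively. Then $\Lambda$ embeds in $A$, and $\Lambda^+$ is Cohen--Lyndon in $A^+$. Moreover, $H$ embeds in $Q=A/\ncl{\Lambda^+}$, and $Q^+$ is torsion-free.
\end{lemma}
\begin{proof}
Let $\tau$ be the first outer side. It normalizes $\Lambda^+$, so the normal closures of $\Lambda^+$ in $A$ and in $A^+$ agree. Passing to $Q$ identifies all outer sides with $\tau$.

Define $A_i,\Lambda_i,H_i,Q_i$ using only the first $i$ squares, with the convention that $\gp\tau$ is included as a free factor of $A_i$ and $\Lambda_i$ until its square appears. Thus $A_0=Q_0=\gp\tau*\gp{\sigma_0}$, $\Lambda_0=\gp\tau$ and $H_0=1$. We prove the conclusions for these groups by induction, together with the statement
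\begin{equation}\label{E:ind}
E_i:=\gp{\tau,\sigma_i}\le Q_i\text{ is infinite dihedral, and }H_i\cap E_i=1.
\end{equation}
The case $i=0$ is clear. Write $D_i=D_{s_i}$.

\begin{enumerate}[(1),wide]
\item Suppose $s_i$ is straight, with outer side $\tau_i$ and inner side $\rho$. Put $A'=A_{i-1}$ if $\tau_i=\tau$, and $A'=A_{i-1}*\gp{\tau_i}$ otherwise. In the second case, $A'^+=A_{i-1}^+*\gp{\tau\tau_i}$ and $\Lambda_i^+=\Lambda_{i-1}^+*\gp{\tau\tau_i}$. So in both cases, by Lemma \ref{L:CL}(1), $\Lambda_i^+$ is Cohen--Lyndon in $A'^+$ with quotient $Q_{i-1}^+$. The subgroup $\gp{\tau_i,\sigma_{i-1}}$ of $A'$ maps isomorphically onto $E_{i-1}$. Hence
\[
A_i=A'*_{\gp{\tau_i,\sigma_{i-1}}}D_i,\qquad Q_i=Q_{i-1}*_{E_{i-1}}D_i.
\]
Thus $Q_i^+$ is torsion-free, and Lemma \ref{L:CL}(2) gives the Cohen--Lyndon property.

Both $H_{i-1}$ and $\gp\rho$ meet $E_{i-1}$ trivially, by \eqref{E:ind} and \eqref{E:square}. By Lemma \ref{L:sub}, $H_i=H_{i-1}*\gp\rho$ embeds in $Q_i$ and meets $D_i$ in $\gp\rho$. Since $E_i=\gp{\tau_i,\sigma_i}\le D_i$, statement \eqref{E:ind} follows from \eqref{E:square}.

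\item Suppose $s_i$ is bent, with inner sides $\rho,\rho'$. Now
\[
A_i=A_{i-1}*_{\gp{\sigma_{i-1}}}D_i,\qquad Q_i=Q_{i-1}*_{\gp{\sigma_{i-1}}}D_i.
\]
Again $Q_i^+$ is torsion-free and Lemma \ref{L:CL}(2) applies. Neither $H_{i-1}$ nor $\gp{\rho,\rho'}$ contains $\sigma_{i-1}$. So $H_i=H_{i-1}*\gp{\rho,\rho'}$ embeds in $Q_i$ and meets $D_i$ in $\gp{\rho,\rho'}$. Alternating words in $\tau$ and $\sigma_i$ are reduced in the amalgam $Q_i$, so $E_i$ is infinite dihedral.

A nontrivial $x\in H_i\cap E_i$ would have two reduced expressions, one from each subgroup. Corresponding letters of these lie in the same double coset of $\gp{\sigma_{i-1}}$. A letter $\tau$ would therefore correspond to a nontrivial element of $H_{i-1}\cap E_{i-1}$, which does not exist. Hence $x=\sigma_i$, and then $\sigma_i\in\gp{\rho,\rho'}$, contrary to \eqref{E:square}.\qedhere
\end{enumerate}
\end{proof}

\subsection{The group is GTF}
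A subcomplex of $T$ is \textbf{full} if it contains every simplex of $T$ spanned by its vertices. We regard edge paths of $T$ as paths of half-edges.

\begin{lemma}\label{L:collar}
Let $X$ be a full subcomplex of $T$ which is a disc, and suppose $O(X)^+$ is torsion-free. Let $\alpha$ be a full subcomplex of one of the following kinds:
\begin{enumerate}[(1)]
\item a path in $\partial X$ with at least one edge;
\item the cycle $\partial X$, where $X$ has at least two interior vertices.
\end{enumerate}
Then $O(\alpha)$ embeds in $O(X)$, and $O(\alpha)^+$ is Cohen--Lyndon in $O(X)^+$, with torsion-free quotient.
\end{lemma}
\begin{proof}
Let $N$ be the union of the squares of $X$ containing a vertex of $T$ that lies on $\alpha$, and let $Y$ be the union of the other squares of $X$. Since $\alpha$ is full, a triangle which meets it does so in one edge or in one vertex. List the squares of $N$ by following $\alpha$ and running through the fan at each vertex. Only consecutive squares share sides.

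A triangle meeting $\alpha$ in an edge contributes two straight squares, whose outer sides we take to be those on $\alpha$. A triangle meeting $\alpha$ in a vertex contributes one bent square. The inner sides are spokes, and they are exactly the sides shared by $N$ and $Y$. Let $\beta$ be their union.

\begin{enumerate}[(1),wide]
\item Here $N$ is a chain and $\beta$ is a path. The cells of the vertices of $\alpha$ form a disc whose boundary contains $\beta$. A triangle outside $X$ with an edge on $\alpha$ supplies two further spokes of that boundary. By Lemma \ref{L:inject}, $O(\beta)$ embeds in $O(S^2)$, and hence in $O(Y)$. By Lemma \ref{L:chain}, it embeds in the quotient $Q$ of $O(N)$. Therefore
\[
O(X)=O(N)*_{O(\beta)}O(Y).
\]
Lemmas \ref{L:chain} and \ref{L:CL}(2) show that $O(\alpha)^+$ is Cohen--Lyndon, with quotient $Q^+*_{O(\beta)^+}O(Y)^+$. This is torsion-free, because $O(Y)^+\le O(X)^+$.

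\item Here $N$ is an annulus, $Y$ is a disc made of cells, and $\beta=\partial Y$. Some square $s_0$ of $N$ is bent. Otherwise the triangles on consecutive edges of $\alpha$ would share their third vertex, and $X$ would have only one interior vertex.

The other squares of $N$ form a chain, for which we use the notation of Lemma \ref{L:chain}. The sides of $s_0$ are $\sigma_r,\sigma_0$ and two inner sides $\rho,\rho'$. Let $a$ and $b$ be the products, in order, of the outer and of the inner sides of the chain. Multiplying the relations \eqref{E:square} along the chain gives
\[
\sigma_0a\sigma_r=b\ \text{ in }A,\qquad\text{while}\qquad\sigma_r\sigma_0=\rho\rho'\ \text{ in }D_{s_0}.
\]
Each edge of $\alpha$ has two halves, so $a\in\Lambda^+$ and $\sigma_0\sigma_r=b$ in $Q$. As $b$ has infinite order in $H$, the subgroup $E=\gp{\sigma_0,\sigma_r}$ is infinite dihedral in $Q$, and so also in $A$. Thus $O(N)=A*_ED_{s_0}$.

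Put $B=O(N)/\ncl a$. Apply Lemma \ref{L:CL}(2), and then apply Lemma \ref{L:CL}(3) to the normal closure of $a$ in $\Lambda$. We find that $O(\alpha)$ embeds in $B$, and that $O(\alpha)^+$ is Cohen--Lyndon in $B^+$. Its quotient is the even subgroup of $\widehat Q=Q*_ED_{s_0}$, which is torsion-free.

The relation $b\rho\rho'=1$ holds in $B$, so there is a homomorphism
\[
O(\beta)=H*_{\gp b}\gp{\rho,\rho'}\longrightarrow B.
\]
We claim that the composite map to $\widehat Q$ is injective. We have $\gp{\rho,\rho'}\cap E=\gp b$ by \eqref{E:square}. Also $H\cap E=\gp b$. Otherwise $b$ would be conjugate to $b^{-1}$ in $H$, which is impossible for a product of three or more distinct generators of this free product. The claim follows from Lemma \ref{L:sub}.

Finally, $O(\beta)$ embeds in $O(Y)$ by Lemma \ref{L:inject}, and $a=1$ in $O(X)$ because $X$ is a disc. Hence $O(X)=B*_{O(\beta)}O(Y)$, and we conclude by Lemma \ref{L:CL}(2) as in case (1).\qedhere
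\end{enumerate}
\end{proof}

\begin{proposition}\label{P:GTF}
The group $G_q$ is GTF and contains no $\Z^2$.
\end{proposition}
\begin{proof}
We first prove both statements for $O(X)^+$, where $X$ is a full disc in $T$, by induction on the number of triangles. For one triangle, use Lemma \ref{L:black}.

Otherwise there is a full path $\alpha$ which is properly embedded in $X$. If an interior edge of $X$ joins two boundary vertices, take that edge. If not, then $\partial X$ is a chordless cycle of length at least four, and we take the link in $X$ of any boundary vertex. The path $\alpha$ cuts $X$ into two smaller full discs $X_1,X_2$. By induction and Lemma \ref{L:collar}(1),
\[
O(X)^+=O(X_1)^+*_{O(\alpha)^+}O(X_2)^+
\]
is an amalgam satisfying the hypotheses of Corollary \ref{C:CL}. This completes the induction.

Now let $\alpha$ be the boundary of the union of the triangles meeting a given edge of $T$. It is a chordless hexagon, dividing $T$ into full discs with two and four interior vertices. Lemma \ref{L:collar}(2) and Corollary \ref{C:CL} apply to the resulting splitting of $G_q$.
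\end{proof}

\subsection{The group has unique products}
Let $W$ be generated by one involution for each spoke, with the relations that the product around each $\partial v^*$ is trivial. It maps to $O(S^2)$, so each $O(\partial v^*)$ embeds in $W$ by Lemma \ref{L:inject}. Comparing presentations, $O(S^2)$ is the tree product of $W$ with the twelve groups $O(v^*)$ along the $O(\partial v^*)$. Thus $G_q$ has the form considered in Theorem \ref{T:star}, with
\[
K=W^+,\qquad H_v=O(v^*)^+,\qquad C_v=O(\partial v^*)^+.
\]
By Lemma \ref{L:black}, $H_v$ is bi-orderable and $C_v$ has index two in it.

The next proof uses a familiar passage from right-angled Coxeter groups to right-angled Artin groups; compare \cite{DJ00}.

\begin{lemma}\label{L:BO}
The group $K$ is bi-orderable.
\end{lemma}
\begin{proof}
Let $\Theta$ be the graph of spokes. Let $\Gamma$ be the right-angled Coxeter group with a generator $x_u$ for each vertex $u$ of $\Theta$, in which adjacent generators commute. Fix a vertex $u_0$ and put $y_u=x_{u_0}x_u$. The subgroup of even words in $\Gamma$ has presentation
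\[
\gp{y_u\mid y_{u_0}=1,\ (y_u^{-1}y_{u'})^2=1\text{ for each spoke }uu'}.
\]
The map $uu'\mapsto x_ux_{u'}$ is an isomorphism from $W$ onto this subgroup. Its inverse sends $y_u$ to the product of the spokes on a path from $u_0$ to $u$, which is independent of the path because the cells fill $S^2$. Each spoke has a black end and a white end, so an element of $K$ becomes a word with an even number of letters of each colour.

Let $\widetilde\Gamma$ be the right-angled Artin group on $\Theta$, with generators $t_u$. In a word in the $x_u$, replace each letter $x_u$ by $t_u^{(-1)^k}$, where it is the $k$th letter of its colour. Since $\Theta$ is bipartite, this rule respects the relations of $\Gamma$. It restricts to a homomorphism $K\to\widetilde\Gamma$, whose composite with $t_u\mapsto x_u$ is the inclusion. So $K$ embeds in $\widetilde\Gamma$, which is bi-orderable by \cite{DT92}.
\end{proof}

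\begin{lemma}\label{L:retract}
For distinct vertices $v,w$ of $T$, there are a retraction $\phi\colon K\to C_v$ and an element $c\in C_v$ such that $\phi(C_w)\le\gp c$ and $\gp c$ is relatively convex in $H_v$.
\end{lemma}
\begin{proof}
Choose a vertex $u\ne v,w$ not adjacent to $v$. By Menger's theorem, there are five internally disjoint paths from $v$ to $u$. Number them counterclockwise around $v$; by planarity, they arrive at $u$ in the opposite cyclic order. Let $L_k$ and $R_k$ be the spokes to the left and right of the midpoint of the first edge of the $k$th path. The relator of $O(\partial v^*)$ is $R_1L_1\cdots R_5L_5$. We may assume that $w$ lies on no path other than the first.

Define $\phi\colon W\to O(\partial v^*)$ as follows. For every edge of the $k$th path, send its left spoke to $L_k$ and its right spoke to $R_k$. Send all other spokes to $L_1$. In each relator, the two spokes of an unused edge cancel. What remains at an interior vertex of the $k$th path is $R_kL_kL_kR_k$, and what remains at $u$ is the inverse of the relator at $v$, up to cyclic permutation. So $\phi$ is a well-defined retraction. It maps $K$ onto $C_v$, and $C_w$ into $\gp c$, where $c=R_1L_1$.

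Let $\sigma$ be the half-edge from $v$ to the common endpoint of $L_1$ and $R_1$. In the presentation of Lemma \ref{L:black}, we have $c=(R_1\sigma)(\sigma L_1)=z_i^{\pm q}z_j^{\pm q}$ with $i\ne j$. Map $H_v$ onto $\Z/2*\Z/2$ by sending $z_i,z_j$ to the two generators and killing the other $z_k$. The image of $c$ is not a proper power, so neither is $c$. Its centralizer in $H_v$ is cyclic, and hence equals $\gp c$. Now apply Lemma \ref{L:convex}(2).
\end{proof}

\begin{proposition}\label{P:UP}
The group $G_q$ has unique products.
\end{proposition}
\begin{proof}
The groups $C_v$ are bi-orderable. By Theorem \ref{T:star}, it is enough to show that $C_w$ is relatively convex in $J=K*_{C_v}H_v$ whenever $w\ne v$.

Take $\phi$ and $c$ from Lemma \ref{L:retract}, let $N=\ker\phi$, and extend $\phi$ to a retraction $\Phi\colon J\to H_v$. Fix $z\in H_v\setminus C_v$. The kernel of $\Phi$ acts on the Bass--Serre tree of $J$ with trivial edge stabilizers. As $[H_v:C_v]=2$, the quotient is a path with two edges, and $\ker\Phi=N*N^z$. Consider the inclusions
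\[
C_w\ \le\ N\rtimes\gp c\ \le\ (N*N^z)\rtimes\gp c\ \le\ J.
\]
We check, using Lemma \ref{L:convex}, that each group is relatively convex in the next.
\begin{enumerate}[(1)]
\item By Lemma \ref{L:retract} with $v$ and $w$ interchanged, $C_w$ is a retract of $K$. By Lemma \ref{L:BO}, it is relatively convex in $K$, and therefore in the subgroup $N\rtimes\gp c$.
\item A bi-ordering of $K$ restricts to a bi-ordering of $N$ which is invariant under conjugation by $C_v$. Its transport to $N^z$ is also $C_v$-invariant, since $C_v$ is normal in $H_v$. The free product of two bi-ordered groups has a bi-ordering preserved by every free product of order-preserving automorphisms of the factors \cite{Ber90,Rol18}. So $N*N^z$ has a $c$-invariant bi-ordering, and $(N*N^z)\rtimes\gp c$ is bi-orderable. Killing $N^z$ retracts this group onto $N\rtimes\gp c$.
\item The group $(N*N^z)\rtimes\gp c$ is the preimage under $\Phi$ of the relatively convex subgroup $\gp c\le H_v$.
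\end{enumerate}
By transitivity, $C_w$ is relatively convex in $J$.
\end{proof}

\end{document}
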